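\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ch}{{\rm CH}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Covering K3 surfaces by constant cycle curves of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov and Tschinkel conjecture that every point of a K3 surface over $\bar\FF_p$ lies on a rational curve. We prove the analogue for constant cycle curves of order one, the curves that behave like rational curves with respect to integral zero-cycles. This holds for all K3 surfaces of given degree when $p$ is large, without assumptions on Picard number, elliptic fibrations, or automorphisms. For every K3 surface over $\bar\QQ$ and almost every prime, each algebraic point is congruent to a point on a constant cycle curve of order one.
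\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $X$ be a projective K3 surface over an algebraically closed field $k$, and let $c_X\in\Ch^2(X)$ be its Beauville--Voisin class \cite{BV}. Over $\bar\FF_p$ this is the class of any closed point. Huybrechts \cite{Hu} attaches to an integral curve $C\subset X$ the class
$$\kappa_C=[\eta_C]-c_X\in\Ch^2(X_{k(C)})$$
of its generic point. If $\kappa_C$ is torsion, $C$ is a \emph{constant cycle curve}, and the order of $\kappa_C$ is the \emph{order} of $C$. Rational curves have order one \cite[Lem.\ 6.1]{Hu}.

Over $\bar\FF_p$ there is a constant cycle curve through each point \cite[Prop.\ 9.6]{Hu}. It consists of torsion points in a family of genus one curves, and the resulting bound for its order depends on the point. We show that order one can be achieved.

\subsection{} The main results are the following (see Theorems \ref{thm:ff} and \ref{thm:nf} and Proposition \ref{prop:exist}).

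\smallskip
$\bullet$ \emph{For every $d$ there is a $p_0$ with the following property. If $X$ is any polarized K3 surface of degree $2d$ over $\bar\FF_p$ and $p\geq p_0$, then every closed point of $X$ lies on a constant cycle curve of order one.}

\smallskip
$\bullet$ \emph{The same holds for arbitrary $p$ if $X$ contains an integral nodal rational curve of positive self-intersection.}

\smallskip
In particular, Huybrechts' density conjecture \cite[Conj.\ 2.3]{Hu} holds for these surfaces with the optimal bound on the order. The construction also works in mixed characteristic:

\smallskip
$\bullet$ \emph{Let $X$ be any K3 surface over $\bar\QQ$. For all primes $\mathfrak p$ of $\bar\QQ$ of sufficiently large residue characteristic, every point of $X(\bar\QQ)$ is congruent modulo $\mathfrak p$ to a point on a constant cycle curve of order one.}

\smallskip
These results fall short of the conjectures that motivate them. Our curves need not be rational, and we do not prove the Bloch--Beilinson conjecture for any K3 surface.

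\subsection{} Several ideas are borrowed. Multiplying a non-torsion multi-section in a covering family of genus one curves is the method of Voisin's appendix to \cite{Hu}, which follows \cite{BT1}. The sieve in Section \ref{sec:sieve} is that of Gupta and Murty \cite{GM}, developed over function fields by Hall and Voloch \cite{HV}. Lemma \ref{lem:contact} is a characteristic $p$ variant of a theorem of Buium \cite{Bu}, in the spirit of \cite{Sc,Vo}.

\section{Motivation}

\subsection{} Bogomolov asked whether every algebraic point of a K3 surface over a number field lies on a rational curve. A positive answer would give $\Ch^2(X)\simeq\ZZ$ over $\bar\QQ$, as predicted by Bloch and Beilinson. The same problem over finite fields was posed by Bogomolov and Tschinkel, who solved it for Kummer surfaces \cite{BT2}. Their proof rests on endomorphisms of the abelian surface, and a general K3 surface offers no substitute for these. Indeed, the work of Chen, Gounelas, and Liedtke \cite{CGL}, which produces infinitely many rational curves on every K3 surface in characteristic zero, leaves some cases open over $\bar\FF_p$.

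For constant cycle curves of bounded order, Voisin \cite[Thm.\ 11.1]{Hu} proves density on generic complex K3 surfaces. Her argument does not produce a curve through a prescribed point.

\subsection{} Here is the strategy. A point $x$ lies on a member $E_t$ of a family of genus one curves. Suitable constant cycle multi-sections can be added fibrewise while keeping the order equal to one. Their values at $t$ generate a subgroup $G$ of ${\rm Jac}(E_t)(\bar\FF_p)$, and we have to show that $G$ is everything.

Through a variable point $y\in E_t$ passes a second curve of the family. By a sieve, nine independent multi-sections nearly generate the points of this second curve over a finite field, for a positive proportion of all $y$. This gives constant cycle curves of bounded order through these $y$, which in turn define new multi-sections. Hence $G$ has finite index, and a divisible group has no proper subgroup of finite index.

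The main difficulty is that $\kappa_C$ lives over the function field of $C$ itself. Fibrewise multiplication can shrink this field, and a class that was zero may then become non-zero. Section \ref{sec:uniform} bounds this loss uniformly.

\section{Multi-sections}\label{sec:multi}

In Sections \ref{sec:multi}--\ref{sec:rank}, $k$ is either $\bar\FF_p$ or $\bar\QQ$.

\subsection{} We work under the following assumption.

\smallskip\noindent
$(\ast)$ \emph{There are a smooth projective surface $\kc$, a fibration $f\colon\kc\to T$ whose generic fibre is smooth of genus one with non-constant $j$-invariant, and a separable dominant morphism $\pi\colon\kc\to X$. The fibres over a dense open subset of $T$ map birationally onto pairwise distinct curves in a linear system $|L|$ with $L^2>0$.}

\begin{prop}\label{prop:exist}
Condition $(\ast)$ holds in each of the following cases.

i) The base field is algebraically closed of characteristic zero.

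ii) $X$ is polarized of degree $2d$ over $\bar\FF_p$ and $p\geq p_0(d)$.

iii) $X$ contains an integral nodal rational curve $R$ with $R^2>0$.
\end{prop}

\begin{proof}
i) By Chen and Gounelas \cite{CG}, $X$ contains integral curves of geometric genus one and arbitrarily large self-intersection that move with varying moduli. Take a smooth model of such a family.

ii) Polarized K3 surfaces of degree $2d$ are parametrized by a scheme of finite type over $\ZZ$. For an integral subscheme dominating ${\rm Spec}(\ZZ)$, the data given by i) at its geometric generic point spread out. So $(\ast)$ holds at all geometric points of a dense open subset. Conclude by noetherian induction.

iii) Normalize all nodes but one. The resulting genus one stable map $R'\to X$ is unramified with trivial normal bundle, so its tangent and obstruction spaces are one-dimensional. Its deformations over the $20$-dimensional deformation space of $X$ therefore have dimension at least $20$. They lie over the $19$-dimensional locus where ${\mathcal O}(R)$ deforms \cite{De}. Hence the deformations on $X$ form a smooth curve, and the total space is \'etale over $X$ along $R'$. The node is smoothed, because immersed rational curves on $X$ are rigid. Thus $j$ is non-constant.
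\end{proof}

\subsection{}\label{sec:notation} Assume $(\ast)$ and put $\delta=\deg\pi$. The ramification divisor of $\pi$ is a canonical divisor of $\kc$, so it is vertical. Choose a dense open $T^\circ\subset T$ over which $f$ is smooth, $\pi$ is \'etale, and the last condition in $(\ast)$ holds. Note that $\pi$ contracts no horizontal curve.

Let $K=k(T)$, let $\Omega$ be an algebraic closure of $K$, let $E$ be the generic fibre, and let $J$ be its Jacobian. The letter $F$ denotes a finite extension of $K$ in $\Omega$, and $\sigma$ an element of ${\rm Aut}(\Omega/K)$. We use two classical theorems on non-isotrivial elliptic curves.

\smallskip
-- (Lang--N\'eron \cite{LN}) The group $J(F)$ is finitely generated and has only finitely many points of bounded height.

-- (Igusa \cite{Ig1,Ig2}) The action of ${\rm Aut}(\Omega/F)$ on the torsion of $J(\Omega)$ has open image in $\prod_{\ell\ne p}{\rm SL}_2(\ZZ_\ell)\times\ZZ_p^*$. The last factor is omitted in characteristic zero.

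\smallskip
A point $P\in E(\Omega)$ defines a horizontal curve $Z_P\subset\kc$ with function field $K(P)$ and a curve $C_P=\pi(Z_P)$. The extension $K(P)/k(C_P)$ is separable of degree at most $\delta$. By the projection formula, every integral curve $Y$ with $L.Y>0$ is of the form $C_P$.

Consider the homomorphisms
$$\kappa_F\colon\Pic(E_F)\to\Ch^2(X_F),\qquad D\mapsto\pi_*D-\deg(D)\cdot c_X.$$
They commute with base change and with norms. The class $\kappa(P):=\kappa_{K(P)}(P)$ is the pull-back of $\kappa_{C_P}$. So it is torsion if and only if $C_P$ is a constant cycle curve. We call $P$ \emph{trivial} if $\kappa(P)=0$.

Trivial points exist. Indeed, a fibre over a pole of $j$ has only rational components, and one of them maps onto a curve of positive $L$-degree. We fix a trivial point $P_0$.

Let $H\in\Pic(E)$ be the pull-back of an ample class on $X$, and let $h=\deg H$. Then $\pi_*H$ is a product of two classes in $\Pic(X_K)=\Pic(X)$, so $\kappa_K(H)=0$ by \cite{BV}. Define the finite $K$-morphism
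$$\psi\colon E\to J,\qquad P\mapsto hP-H.$$

Let $\Theta\subset J(\Omega)$ be the group of classes of divisors $D$, defined over some $F$, for which $\kappa_F(D)$ is torsion. If $ma\in\Theta$ with $m\neq0$, then $a\in\Theta$. Put
$$\Theta(F)=\Theta\cap J(F)\quad\text{and, if }P_0\in E(F),\quad \kp(F)=P_0+\Theta(F).$$

\begin{lem}\label{lem:bounded}
For fixed $F$, the curves $C_Q$ with $Q\in\kp(F)$ are constant cycle curves of bounded order.
\end{lem}

\begin{proof}
The group $\kappa_F(\Theta(F))$ is finitely generated and torsion, hence finite. The kernel of pull-back from $k(C_Q)$ to $F$ is killed by $[F:k(C_Q)]\leq\delta[F:K]$.
\end{proof}

\subsection{} The following points can be added without any loss.

\begin{definition}
A point $a\in J(\Omega)$ is \emph{good} if

i) $K(ma)=K(a)$ for all $m>0$, and

ii) $a$ is the class of a divisor $D$ on $E_{K(a)}$ with $\kappa_{K(a)}(D)=0$.
\end{definition}

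If $K(a)/K$ has inseparable degree $e$, then taking the norm shows that $ea$ is defined over a separable extension of $K$. So i) is equivalent to the following: $K(a)/K$ is separable, and $\sigma a-a$ is never a non-zero torsion point. Multiples of good points are good.

\begin{lem}\label{lem:add}
If $P$ is trivial and $a$ is good, then $P+ma$ is trivial for all but finitely many $m\in\ZZ$.
\end{lem}

\begin{proof}
Put $Q=P+ma$. The field $K(P,a)=K(Q,a)$ is separable over $K(Q)$. If $\sigma Q=Q$, then $m(\sigma a-a)=P-\sigma P$. There are finitely many pairs $(\sigma a,\sigma P)$, and each pair with $\sigma a\neq a$ satisfies this equation for at most one $m$. For all other $m$ we get $K(Q)=K(P,a)$. Over this field $Q\sim P+mD$, so $\kappa(Q)=0$.
\end{proof}

\begin{lem}\label{lem:makegood}
For every $n$ there is an $M>0$ with the following property. Suppose that the order of $\kappa(P)$, the inseparable degree of $K(P)/K$, and the orders of all torsion points of the form $\sigma P-P$ are at most $n$. Then $a=M\psi(P)$ is good and $[K(P):K(a)]\leq M$.
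\end{lem}

\begin{proof}
Put $N=n!$ and $b=N\psi(P)$. Then $K(b)/K$ is separable. The point $\sigma b-b=Nh(\sigma P-P)$ vanishes if $\sigma P-P$ is torsion, and is non-torsion otherwise. So $b$ satisfies i).

The conjugates of $P$ over $K(b)$ lie in $P+J[N]$, so $e:=[K(P):K(b)]\leq nN^2$. The divisor $N(hP-H)$ is killed by $\kappa_{K(P)}$. Its norm to $K(b)$ represents $eb$ and is killed by $\kappa_{K(b)}$. Hence $eb$ is good, and we can take $M=N\cdot(nN^2)!$.
\end{proof}

If $Q$ is trivial and $Z_Q\to C_Q$ is birational, then $C_Q$ has order one. Birationality is easy to arrange.

\begin{lem}\label{lem:birational}
For all but finitely many $Q\in E(F)$, the map $Z_Q\to C_Q$ is birational.
\end{lem}

\begin{proof}
Let $\kc^\circ=f^{-1}(T^\circ)$, and let $V$ be the complement of the diagonal in $\kc^\circ\times_X\kc^\circ$. It is a smooth surface, and $V\to T\times T$ is quasi-finite by $(\ast)$. So $V$ is open in a normal surface $\bar V$ finite over $T\times T$.

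The map $Z_Q\to C_Q$ is separable. If it is not birational, there is an integral curve $Z'\subset V$ both of whose projections dominate $Z_Q$, each with degree at most $\delta$. Then both maps $Z'\to T$ have degree at most $\delta[F:K]$. Thus the closure of $Z'$ has bounded degree with respect to an ample class on $\bar V$. Its image $Z_Q$ under the fixed rational map $\bar V\dashrightarrow\kc$ has bounded degree as well. So $Q$ has bounded height.
\end{proof}

\section{A uniform bound}\label{sec:uniform}

Given $Q\in\kp(F)$, we need to control all points $P$ with $C_P=C_Q$. Their degrees over $K$ are unbounded as $Q$ varies. Nevertheless, Lemma \ref{lem:makegood} will apply to them with a single $n$.

\subsection{} Write $F=k(B)$ with $B$ a smooth projective curve, and let $\kj\to B$ be the N\'eron model of $J_F$. For $0\neq a\in J(F)$ and $v\in B$, let $(a.0)_v$ be the local intersection number with the zero section. In characteristic zero, these numbers are bounded independently of $a$ and $v$ by \cite{Bu}. In characteristic $p$ one has the following.

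\begin{lem}\label{lem:contact}
Fix $s>0$. The numbers $(a.0)_v$, for $a\in J(F)\setminus p^sJ(F)$ and $v\in B$, are bounded.
\end{lem}

\begin{proof}
At a pole of $j$, the Tate parameter is not a $p^c$-th power for large $c$. Hence some $p^c$ kills the $p$-primary torsion of $J(F^{\rm sep})$. Suppose $a\in J(F)$ and $a=p^{s+c}y$ with $y\in J(F^{\rm sep})$. Then $p^cy$ is Galois invariant, so $a\in p^sJ(F)$.

Put $r=s+c$. The group $J(F)/p^rJ(F)$ is finite. It therefore suffices to treat the points $a_0+p^r\gamma$, where $a_0\notin p^rJ(F^{\rm sep})$ is fixed and $\gamma\in J(F)$ varies. Let $D$ be the pull-back of the zero section under $a_0+[p^r]\colon\kj\to\kj$. Then
$$((a_0+p^r\gamma).0)_v=(\gamma.D)_v.$$
A vertical component of $D$ meets any section with multiplicity at most one. A horizontal component $D'$ is inseparable over $B$, by the choice of $a_0$. At its smooth points it is thus tangent to the fibres and transversal to every section.

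At one of the finitely many singular points of $D'$, choose formal coordinates $(t,u)$ with $t$ a parameter on $B$. Up to a unit, the equation of $D'$ is $\prod(u-\alpha_i)$ with $\alpha_i$ algebraic over $k((t))$. No $\alpha_i$ lies in $k((t))$, since $t$ is a $p$-th power in $k(D')$. As $k((t))$ is complete, the valuation of $u(t)-\alpha_i$ is bounded for $u(t)\in k[[t]]$.
\end{proof}

\subsection{} Fix a pole $t_\infty\in T$ of $j$ and an effective divisor $R$ on $X$ with
\begin{equation}\label{eqn:R}
f^*(t_\infty)\leq\pi^*R.
\end{equation}
Let $R_1,\ldots,R_u\in E(\Omega)$ be the points of $\pi^{-1}(R)\cap E$, and suppose that they and $P_0$ are defined over $F$. In characteristic $p$, call $Q\in E(F)$ \emph{$s$-general} if $Q-R_i\notin p^sJ(F)$ for all $i$. In characteristic zero this shall just mean $Q\neq R_i$ for all $i$.

\begin{prop}\label{prop:uniform}
Given $R$, $F$, and $s$, there is an $M>0$ with the following property. If $Q\in\kp(F)$ is $s$-general and $P\in E(\Omega)$ satisfies $C_P=C_Q$, then $a=M\psi(P)$ is good and $[K(P):K(a)]\leq M$.
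\end{prop}

\begin{proof}
We check the three assumptions of Lemma \ref{lem:makegood}. The order of $\kappa(P)$ is bounded by Lemma \ref{lem:bounded}.

\smallskip
-- We first bound the ramification of $K(P)/K$ over $t_\infty$. Choose a regular model of $E_F$ over $B$ that dominates both $\kc$ and the minimal model. The pull-back of $R$ consists of vertical curves and the sections $R_i$. On this model $(Q.R_i)_v\leq((Q-R_i).0)_v$. So $\ord_v(Q^*\pi^*R)$ is bounded independently of $Q$ and $v$.

Consequently, every branch of $C_Q$ meets $R$ with bounded multiplicity. The map $Z_P\to C_Q$ has degree at most $\delta$, so every branch of $Z_P$ meets $\pi^*R$ with bounded multiplicity. By (\ref{eqn:R}), all local degrees of $K(P)/K$ over $t_\infty$ are at most some constant $e$. In particular, so is the inseparable degree.

\smallskip
-- Now suppose that $b=\sigma P-P$ is torsion. Choose a finite extension $\hat K$ of the completion of $K$ at $t_\infty$ over which $J\simeq{\mathbb G}_m/\tau^\ZZ$. Embed $\Omega$ into an algebraic closure of $\hat K$. By the first step, each conjugate of $b$ is represented by an element $w$ in an extension of $\hat K$ of degree at most $e^2$.

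The denominator of $\ord(w)/\ord(\tau)$ therefore divides a constant $e'$. As $b$ is torsion, every conjugate of $e'b$ is then represented by a root of unity. So these conjugates generate a cyclic Galois stable subgroup of $J(\Omega)$, of order prime to the characteristic. By Igusa's theorem such subgroups have bounded order. Hence $b$ has bounded order.
\end{proof}

\section{The rank of $\Theta$}\label{sec:rank}

\begin{lem}\label{lem:rankone}
The group $\Theta$ is not torsion.
\end{lem}

\begin{proof}
In characteristic zero this is shown by Voisin in the proof of \cite[Thm.\ 11.1]{Hu}. She finds two multi-sections that map onto constant cycle curves and have non-torsion difference.

Let $k=\bar\FF_p$ and suppose that $\Theta$ is torsion. Then $C_P$ is a constant cycle curve if and only if $\psi(P)$ is torsion. Let ${\mathcal Z}_n$ be the set of curves $Z_P$ with $\psi(P)$ of order $n$. By Igusa's theorem, $|{\mathcal Z}_n|$ is bounded, and the degrees of its members over $T$ tend to infinity with $n$. Horizontal curves lying over the image of a fibre have degree at most $L^2$ over $T$. So only finitely many fibres map onto constant cycle curves. Remove these and the supersingular fibres from $T^\circ$.

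Fix $t\in T^\circ$ and $W\in E(\Omega)$ with $C_W=\pi(E_t)$, where $E_t$ is the fibre over $t$. Then $\psi(W)$ is not torsion. Let $B\subset Z_W$ be a smooth dense open subset lying over $T^\circ$. There is a morphism $y\colon B\to E_t$ with $\pi(y(b))=\pi(W(b))$. Let $\FF_q$ run through the finite fields over which these data are defined, and let $\varepsilon=1/10$.

Let $b\in B(\FF_q)$. The order $n$ of $\psi(y(b))$ divides $|J_t(\FF_q)|$, which leaves $O(q^\varepsilon)$ possibilities. Reduction to an ordinary fibre is bijective on torsion points, so $y(b)$ lies on some $Z\in{\mathcal Z}_n$. Then $W(b)$ lies on a component of $\pi^{-1}(\pi(Z))$. This component is horizontal by the choice of $T^\circ$. So it is one of at most $\delta$ curves $Z_P$, each with $\psi(P)$ torsion. Hence the order of $\psi(W(b))$ takes only $O(q^\varepsilon)$ values.

Some value $m$ is therefore taken at $\gg q^{1-\varepsilon}$ points $b$. The section $m\psi(W)$ has $O(m^2)$ zeros, so $m\gg q^{(1-\varepsilon)/2}$. Thus the Hasse interval contains only $O(q^{\varepsilon})$ multiples of $m$. By Deuring's class number formula, only $O(q^{1/2+\varepsilon})$ ordinary elliptic curves over $\FF_q$ have a given number of points. Since $j$ is non-constant on $B$, we obtain $q^{1-\varepsilon}\ll q^{1/2+2\varepsilon}$. This fails for large $q$.
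\end{proof}

\begin{prop}\label{prop:rank}
The good points generate a subgroup of $\Theta$ of infinite rank.
\end{prop}

\begin{proof}
Take $F$ as in Proposition \ref{prop:uniform} with $\Theta(F)$ infinite. Choose $Q_1\in\kp(F)$ such that no $Q_1-R_i$ is torsion. In characteristic $p$, all points of $Q_1+p^s\Theta(F)$ are $s$-general once $s$ is large. So in either characteristic, for a suitable $s$, there are infinitely many $s$-general $Q\in\kp(F)$.

Since $\pi^*L$ has positive degree on $E$, the degree of $Q^*\pi^*L$ is a height function. Hence $L.C_Q$ is unbounded on this set. The divisor $\pi^*C_Q$ has degree $L.C_Q$ over $T$ and at most $\delta$ horizontal components, all reduced. So the points $P$ with $C_P=C_Q$ have unbounded degree over $K$. By Proposition \ref{prop:uniform}, there are good points of unbounded degree.

If the good points generated a group of finite rank, there would be a finite extension $F'/K$ such that each good $a$ has a positive multiple $ma\in J(F')$. Then $K(a)=K(ma)\subset F'$, a contradiction.
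\end{proof}

\section{A sieve}\label{sec:sieve}

The method of this section is that of \cite{GM,HV}. We include the proof because the statement is needed uniformly for all large finite fields.

\begin{prop}\label{prop:sieve}
Let $B$ be a smooth geometrically connected curve over a finite field $\FF$. Let $A\to B$ be a non-isotrivial elliptic curve with ordinary fibres and semistable reduction at infinity. Let $\Gamma\subset A(B)$ be free of rank nine, and let $\Gamma_b$ be its image in the fibre $A_b$. Then there is an $N>0$ such that, for all sufficiently large $\FF_q\supset\FF$,
$$N\cdot A_b(\FF_q)\subset\Gamma_b$$
for at least $q/2$ points $b\in B(\FF_q)$.
\end{prop}

\begin{proof}
Put $G_b=A_b(\FF_q)/\Gamma_b$ and fix $0\neq\gamma\in\Gamma$. Choose $\ell_0\geq\max\{p,10\}$ such that, for all primes $\ell>\ell_0$, the geometric monodromy group on $A[\ell]$ is ${\rm SL}_2(\FF_\ell)$ and $\gamma\notin\ell A(\bar\FF_p(B))$.

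For such $\ell$, the module $A[\ell]$ is irreducible and $H^1({\rm SL}_2(\FF_\ell),A[\ell])=0$. Hence the field of all $\ell$-division points of $\gamma$ has geometric Galois group $A[\ell]\rtimes{\rm SL}_2(\FF_\ell)$. It is tamely ramified at infinity by semistability. We treat the primes dividing $|G_b|$ in three ranges.

\smallskip
-- Suppose a prime $\ell>q^{1/5}$ divides $|G_b|$. Then $|\Gamma_b|\leq w:=4q^{4/5}$. By the pigeonhole principle, some non-zero element of $\Gamma\simeq\ZZ^9$ with coordinates bounded by $w^{1/9}$ vanishes at $b$. There are $O(w)$ such elements. As the height is quadratic, each has $O(w^{2/9})$ zeros. This accounts for $O(q^{44/45})$ points.

\smallskip
-- Suppose a prime $\ell$ with $\ell_0<\ell\leq q^{1/5}$ divides $|G_b|$. Then there is a surjection $A_b(\FF_q)\to\ZZ/\ell\ZZ$ killing $\gamma(b)$. Push out the Lang isogeny along it. This gives an isogeny $A'\to A_b$ over $\FF_q$ with constant kernel $\ZZ/\ell\ZZ$, under which all preimages of $\gamma(b)$ are rational.

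Let $B_\ell\to B$ be the \'etale cover parametrizing an isogeny $A'\to A_b$ of degree $\ell$, a generator of its kernel, and a preimage of $\gamma(b)$. It is geometrically connected and tame, of degree $\ell(\ell^2-1)$. The Weil bound gives $|B_\ell(\FF_q)|\leq q+O(\ell^3q^{1/2})$. Each $b$ under consideration has at least $\ell(\ell-1)$ rational preimages in $B_\ell$. Summing over $\ell$, we find at most $q/\ell_0+O(q^{9/10})$ points.

\smallskip
-- Fix a prime $\ell\leq\ell_0$, possibly $\ell=p$. The points of order $\ell^i$ in the \'etale quotient of $A[\ell^i]$ form an \'etale cover of $B$. By Igusa's theorem it has at most $c$ geometric components, with $c$ independent of $i$. If $A_b(\FF_q)$ has a point of order $\ell^i$, then $b$ has at least $\varphi(\ell^i)$ rational preimages, where $\varphi$ is Euler's function. There are thus at most $cq/\varphi(\ell^i)+O_i(q^{1/2})$ such $b$.

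\smallskip
Choose $i$ with $\sum_{\ell\leq\ell_0}c/\varphi(\ell^i)\leq1/10$. Then $N=\prod_{\ell\leq\ell_0}\ell^i$ kills $G_b$ for all but $q/5+o(q)$ of the $q+o(q)$ points of $B(\FF_q)$.
\end{proof}

\section{Finite fields}\label{sec:ff}

\begin{thm}\label{thm:ff}
Let $X$ be a K3 surface over $k=\bar\FF_p$ satisfying $(\ast)$. Then every $x\in X(k)$ lies on a constant cycle curve of order one.
\end{thm}

\subsection{}\label{sec:setup} Choose a finite extension $k(T_1)\subset\Omega$ of $K$ over which $E$ has a point and semistable reduction. Let $\ke\to T_1$ be the minimal model and $g\colon\ke\dashrightarrow X$ the induced map. Resolve $g$ by a sequence of blow-ups $\tilde\ke\to\ke$.

Call a curve in $X$ \emph{exceptional} if it is the image of a fibre component of $\tilde\ke$ that is rational or has $L$-degree zero. There are finitely many exceptional curves. They are all rational, by the Hodge index theorem in the second case. So we may assume that $x$ lies on none of them.

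Every fibre of $\tilde\ke$ has connected one-dimensional image. Hence $x$ is the image of a point $z$ on a smooth fibre $E_t$ of $\ke$ whose image is a curve $Y$ with $L.Y>0$. Moreover, $g$ is defined at $z$. Otherwise $x$ would lie on the image of a rational curve over $z$.

Fix a valuation of $\Omega$ over $t\in T_1$. It defines compatible specialization maps
$$\spe\colon E(\Omega)\to E_t(k),\qquad\spe\colon J(\Omega)\to J_t(k),$$
and $\psi$ specializes to a finite morphism $\psi_t\colon E_t\to J_t$. If $\spe(Q)=z$, then $x\in C_Q$.

\begin{prop}\label{prop:generate}
The specializations of the good points generate $J_t(k)$.
\end{prop}

\begin{proof}
Let $G$ be the subgroup they generate. By Proposition \ref{prop:rank} there is a free subgroup $\Gamma\subset\Theta$ of rank nine. Choose $W\in E(\Omega)$ with $C_W=Y$.

Take a finite extension $F=k(B)$ of $K$ over which $P_0$, $W$, and $\Gamma$ are defined and $J$ is semistable. After enlarging it, there is a non-constant morphism $y\colon B\to E_t$ with
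$$g(y(b))=\pi(W(b)).$$
Shrink $B$ so that it lies over $T^\circ$, all fibres $J_b$ are ordinary, and $g$ is defined at every $y(b)$. Descend these data to a finite field. Let $N$ be given by Proposition \ref{prop:sieve}, and let $S_q\subset B(\FF_q)$ be the resulting sets of at least $q/2$ points.

Choose $R$ satisfying (\ref{eqn:R}) and containing $Y$. Let $F'$ be a finite extension of $F$ over which $R_1,\ldots,R_u$ and all points of $[N]^{-1}\Gamma\subset\Theta$ are defined. Choose $s$ with $p^{7s}>u$. Let $M$ be the constant of Proposition \ref{prop:uniform} for $R$, $F'$, and $s$. All these choices are independent of $q$. We claim that
\begin{equation}\label{eqn:claim}
M\psi_t(y(b))\in G\quad\text{for all }b\in S_q.
\end{equation}

\smallskip
-- Choose a place $b'$ of $F'$ over $b$. There is a $\gamma\in\Gamma$ with $N(W(b)-P_0(b))=\gamma(b)$. Since $[N]$ is finite and flat, $W(b)-P_0(b)$ is the value at $b'$ of an $N$-division point of $\gamma$. So there is a point $Q\in P_0+[N]^{-1}\Gamma$ with $Q(b')=W(b)$.

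\smallskip
-- We make $Q$ $s$-general. Let $\Lambda\subset\Theta(F')$ be the kernel of evaluation at $b'$. The quotient $\Theta(F')/\Lambda$ is a finite subgroup of an elliptic curve, so it is generated by two elements. The subgroup $\Theta(F')\subset J(F')$ is saturated and has rank at least nine. Hence the image of $\Lambda$ in $J(F')/p^sJ(F')$ has at least $p^{7s}>u$ elements. After adding an element of $\Lambda$, we may thus assume that $Q\in\kp(F')$ is $s$-general. In particular, $C_Q\neq Y$.

\smallskip
-- The curve $C_Q$ contains $g(y(b))$, so a component of $g^{-1}(C_Q)$ passes through $y(b)$. It is not $E_t$, hence it is horizontal and dominates $C_Q$. All valuations of $\Omega$ over $t$ are conjugate. So this component gives a point $P\in E(\Omega)$ with $C_P=C_Q$ and $\spe(P)=y(b)$. By Proposition \ref{prop:uniform}, $M\psi(P)$ is good. This proves (\ref{eqn:claim}).

\smallskip
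The morphism $M\psi_t\circ y\colon B\to J_t$ is non-constant and independent of $q$. By (\ref{eqn:claim}), the index of $G\cap J_t(\FF_q)$ in $J_t(\FF_q)$ is therefore bounded, say by $n$, for all large $q$. Hence $G\supset n!\,J_t(k)=J_t(k)$.
\end{proof}

\subsection{}\label{sec:end} \emph{End of proof of Theorem \ref{thm:ff}.} By Proposition \ref{prop:generate} we can write
$$z=\spe(P_0)+\sum m_i\,\spe(a_i)$$
with good points $a_i$. Every point of $J_t(k)$ is torsion, so each $m_i$ may be changed within an arithmetic progression. Applying Lemma \ref{lem:add} to the $a_i$ one after the other, we obtain a trivial point $P$ with $\spe(P)=z$.

By Proposition \ref{prop:rank} there is a non-torsion good point $a$. Replacing it by a multiple, we may assume $\spe(a)=0$. The points $Q=P+ma$ are distinct, specialize to $z$, and are defined over one finite extension of $K$. By Lemmas \ref{lem:add} and \ref{lem:birational}, for all but finitely many $m$ the point $Q$ is trivial and $K(Q)=k(C_Q)$. Then $\kappa_{C_Q}=0$ and $x\in C_Q$.\qed

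\section{Number fields}

\begin{thm}\label{thm:nf}
Let $X$ be a K3 surface over $\bar\QQ$, with a fixed projective model. Let $\mathfrak p$ be a prime of $\bar\QQ$ of sufficiently large residue characteristic $p$, and let $\bar X$ be the reduction. Then every $x\in\bar X(\bar\FF_p)$ is the reduction of a point on a constant cycle curve of order one in $X$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exist}, $X$ satisfies $(\ast)$. Over $\bar\QQ$, choose $\kc$, $\tilde\ke\to\ke$, a trivial point $P_0$, and a free subgroup $\Gamma\subset\Theta$ of rank nine. For large $p$ these data have good reduction, denoted by a bar, and the following hold:

\smallskip
-- The reduction satisfies $(\ast)$.

-- The exceptional curves of $\bar X$ are the reductions of those of $X$.

-- Reduction preserves the height pairing on $\Gamma$, so it is injective on $\Gamma$.

\smallskip
Exceptional curves are rational, so we may assume that $x$ lies on none of them. Choose $z$, $Y$, and $\spe$ for $\bar X$ as in Section \ref{sec:setup}. Extend to $\Omega$ the valuation of $K$ defined by the special fibre $\bar T$. Its residue field is an algebraic closure of $\bar\FF_p(\bar T)$, and we obtain reduction maps $P\mapsto\bar P$ on $E(\Omega)$ and $J(\Omega)$.

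We claim that the points $\spe(\bar a)$, with $a\in J(\Omega)$ good in characteristic zero, generate $\bar J_t(\bar\FF_p)$. Define $W$, $B$, $y$, $N$, and $S_q$ as in the proof of Proposition \ref{prop:generate}, using $\bar P_0$ and $\bar\Gamma$. In characteristic zero, choose $R$ satisfying (\ref{eqn:R}), and a finite extension of $K$ over which $P_0$, the $R_i$, and $[N]^{-1}\Gamma$ are defined. Let $M$ be the corresponding constant of Proposition \ref{prop:uniform}.

Let $b\in S_q$. Division points lift to characteristic zero, so as before there is a $Q\in P_0+[N]^{-1}\Gamma$ with $\bar Q(b')=W(b)$. Infinitely many elements of $\Gamma$ have reduction vanishing at $b$. Adding a suitable one, we may assume that $Q\neq R_i$ for all $i$ and that $C_{\bar Q}\neq Y$. As before, there is then a point $\bar P$ with $C_{\bar P}=C_{\bar Q}$ and $\spe(\bar P)=y(b)$.

The closure of $C_Q$ in the model of $X$ is a relative effective divisor whose special fibre contains $C_{\bar Q}$. Its pull-back to the smooth model of $E$ over the valuation ring of $\Omega$ is finite and flat, and contains $\bar P$. So $\bar P$ lifts to a point $P\in E(\Omega)$ with $C_P=C_Q$. By Proposition \ref{prop:uniform}, $M\psi(P)$ is good. This gives (\ref{eqn:claim}), and the claim follows by the same index argument.

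Finally, apply the argument of Section \ref{sec:end} over $\bar\QQ$, with the map $Q\mapsto\spe(\bar Q)$. It produces a curve $C_Q\subset X$ of order one with $\spe(\bar Q)=z$. So $x$ lies in the special fibre of the flat closure of $C_Q$, and hence lifts to a point of $C_Q(\bar\QQ)$.
\end{proof}

\section{Further questions and remarks}

\subsection{} In small characteristic we have not removed assumption $(\ast)$. For uniruled $X$ the conclusion of Theorem \ref{thm:ff} is clear, since every point lies on a rational curve. In general, an inseparable family of genus one curves could have base points. A given curve might then meet the members of the family only in fixed points, and the sieve would have nothing to act on.

\subsection{} The construction gives no bound for the genus of the curves, because the multi-sections in Proposition \ref{prop:generate} have unbounded degree. Can one cover $X(\bar\FF_p)$ by constant cycle curves of order one and bounded geometric genus? This would be a natural next step towards the conjecture of Bogomolov and Tschinkel.

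\end{document}
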